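\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A local-to-global theorem for cyclic affine arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a diagonally dominant, factored affine arrangement is $K(\pi,1)$ if it satisfies the fiber-type condition for a cyclic order on the coordinates. The proof uses shadowing in place of non-positive curvature. In every dimension $n\ge3$ it gives periodic $K(\pi,1)$ arrangements whose linear parts are not $K(\pi,1)$.
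\end{abstract}

\maketitle

\section{Introduction}

An \emph{arrangement} in $\C^n$ is a locally finite set $\ca$ of affine hyperplanes. A real arrangement will be identified with its complexification. We say that $\ca$ is $K(\pi,1)$ if the manifold
$$M(\ca)=\C^n-\bigcup_{H\in\ca}H$$
is aspherical. No general method for recognizing such arrangements is known. The main sources of examples are:
\begin{enumerate}
\item finite central simplicial arrangements, by Deligne \cite{De}, and finite complex reflection arrangements, by Bessis \cite{Be};
\item fiber-type arrangements, by Falk--Randell \cite{FR85} and Terao \cite{Te86}, and their toric analogues, by Bibby--Delucchi \cite{BD};
\item real line arrangements that pass Falk's weight test \cite{Fa}, which include the factored ones, by Paris \cite{Pa};
\item affine reflection arrangements, by Paolini--Salvetti \cite{PS} (see \cite{OA} for arbitrary Coxeter groups);
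\item the complete admissible arrangements of finite shape, by Goldman--Huang \cite{GH}, for $n\le4$ and, conditionally on a conjecture of Haettel, for all $n$.
\end{enumerate}
Goldman and Huang set out to extend (3) beyond dimension two, so that asphericity could be read off from the local arrangements. Their method requires every local arrangement to be a product of classical reflection arrangements in a prescribed position. An older proposal, due to Falk and Randell \cite[Problem 3.12]{FR00}, was that factored arrangements should be $K(\pi,1)$ in every rank. M\"ucksch \cite{Mu} recently showed that this is false.

We prove a local-to-global theorem for factored arrangements which holds in all dimensions and involves no reflection groups. Throughout, $n\ge2$, and the subscripts of the coordinates $x_1,\dots,x_n$ are read modulo $n$.

\begin{definition}\label{def:main}
An arrangement $\ca$ in $\C^n$ is \emph{dominant} if there is $\theta\in(0,1)$ such that every $H\in\ca$ has an equation $x_j=f_H(x)$ with
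$$f_H(x)=c_H+\sum_{d=1}^{n-1}a_{H,d}\,x_{j-d},\qquad \sum_{d=1}^{n-1}|a_{H,d}|\le\theta.$$
The index $j\in\Z/n$ is determined by $H$. We call it the \emph{color} of $H$. A dominant arrangement is
\begin{enumerate}
\item \emph{cyclic} if, for any two non-parallel $H,H'\in\ca$ of the same color $j$, the hyperplane $\{f_H=f_{H'}\}$ belongs to $\ca$ and has color $j-d$, where $d$ is the least index with $a_{H,d}\ne a_{H',d}$;
\item \emph{factored} if, for every point $x$ lying on a hyperplane of $\ca$, some color is carried by exactly one hyperplane through $x$.
\end{enumerate}
\end{definition}

Condition (2) is Terao's singleton condition \cite{Te92}. Condition (1) is the fiber-type condition, except that the coordinates are arranged on a circle. Thus $x_1$ may depend on $x_n$, and there need be no first coordinate over which to fiber.

\begin{thm}\label{thm:main}
Every dominant, cyclic, factored arrangement $\ca$ in $\C^n$ is $K(\pi,1)$. Moreover, $M(\ca)$ is homotopy equivalent to a covering space of the complement of a fiber-type arrangement in $\C^{2n-1}$. In particular, $\pi_1M(\ca)$ is poly-free.
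\end{thm}

The arrangement need not be real, periodic, complete or of finite shape. The fundamental group is described explicitly in Theorem~\ref{thm:full}. If $\ca$ is real and invariant under a lattice of translations, then the quotient of its Salvetti complex \cite{Sa} is finite, and we obtain the following.

\begin{cor}
If $\ca$ as in Theorem~\ref{thm:main} is real and invariant under a lattice $\Lambda\subset\R^n$, then $M(\ca)/\Lambda$ is homotopy equivalent to a finite aspherical complex with poly-free fundamental group.
\end{cor}

When each coordinate interacts only with its neighbors, the local condition is also necessary.

\begin{thm}\label{thm:iff}
Let $n\ge3$. Let $\ca$ be a dominant cyclic arrangement in which every hyperplane of color $j$ has the form $x_j=\lambda x_{j-1}+c$ with $\lambda\ge0$. The following are equivalent:
\begin{enumerate}
\item $\ca$ is $K(\pi,1)$;
\item every local arrangement of $\ca$ is $K(\pi,1)$;
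\item no point lies on two hyperplanes of every color;
\item $\ca$ is factored.
\end{enumerate}
\end{thm}

Here is the simplest of the new examples. Two larger families are given in Section~\ref{sec:examples}.

\begin{definition}
Let $\cw_n$ be the periodic arrangement in $\R^n$ given by
$$x_j\in\Z\ \ (1\le j\le n),\qquad 3x_j-x_{j-1}\in2\Z\ \ (2\le j\le n),\qquad 3x_1-x_n\in2\Z+1.$$
\end{definition}

The \emph{linear part} of an arrangement is the central arrangement obtained by translating each hyperplane to the origin.

\begin{thm}[see Theorem~\ref{thm:examples}]\label{thm:intro-examples}
For every $n\ge3$, the arrangement $\cw_n$ is $K(\pi,1)$. Its linear part is not $K(\pi,1)$, and neither is any finite subarrangement of $\cw_n$ in which all $2n$ directions occur.
\end{thm}

Consequently $\cw_n$ is not fiber-type in any system of coordinates, and it is not an increasing union of finite $K(\pi,1)$ arrangements. It is not a linear image of an admissible arrangement either, and no inner product on $\R^n$ makes its Falk complex CAT(0) (Remark~\ref{rem:metric}). M\"ucksch asked whether asphericity of finite arrangements passes to restrictions \cite[Problem 1.5]{Mu}. Since one may restrict to the hyperplane at infinity, this includes the question whether it passes to linear parts. Theorem~\ref{thm:intro-examples} shows that for periodic arrangements it does not.

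The proof of Theorem~\ref{thm:main} unrolls the circle of coordinates into a line. This produces aspherical spaces $E$ and $B$ and maps $s,t\colon E\to B$ such that $M(\ca)$ is the locus $\{s=t\}$. A sphere in $M(\ca)$ bounds a ball in $E$, and on this ball $s$ and $t$ agree up to homotopy. Repeated path lifting turns agreement up to homotopy into equality. Dominance makes the process converge, and the singleton condition keeps the limit off the hyperplanes. The idea of correcting approximate orbits by iterated lifting comes from dynamics, in particular from the homotopy shadowing of Ishii and Smillie \cite{IS}.

The theorem has clear limits. Its new examples are infinite arrangements, and it does not answer M\"ucksch's question for finite ones. It does not contain the theorem of \cite{GH}, where the slopes $\pm1$ would correspond to $\theta=1$. Dominance and the singleton condition cannot be dropped (Remark~\ref{rem:sharp}), but we do not know whether every dominant factored arrangement is $K(\pi,1)$.

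\subsection*{Structure of the article}
Section~\ref{sec:prelim} contains background and an obstruction to asphericity. In Section~\ref{sec:unroll} we construct $E$ and $B$ and deduce Theorems~\ref{thm:main} and~\ref{thm:iff} from a shadowing statement, Proposition~\ref{prop:key}. Section~\ref{sec:examples} treats the examples. Proposition~\ref{prop:key} is proved in Section~\ref{sec:shadow}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local arrangements and fiber-type arrangements}
The \emph{local arrangement} $\ca_x$ at a point $x$ consists of the hyperplanes of $\ca$ through $x$. The following observation is due to Oka.

\begin{lem}\label{lem:local}
If $\ca$ is $K(\pi,1)$, then so is $\ca_x$ for every $x$.
\end{lem}

\begin{proof}
For a small ball $U$ about $x$, the composition
$$U\cap M(\ca_x)=U\cap M(\ca)\hookrightarrow M(\ca)\hookrightarrow M(\ca_x)$$
is a homotopy equivalence. So $M(\ca_x)$ is a homotopy retract of $M(\ca)$.
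\end{proof}

An arrangement is \emph{fiber-type} if, in suitable linear coordinates, each hyperplane has an equation $x_j=f(x_1,\dots,x_{j-1})$, and $\{f=f'\}$ belongs to the arrangement whenever $x_j=f$ and $x_j=f'$ are non-parallel members of it. Finite fiber-type arrangements are $K(\pi,1)$ \cite{FR85}. The linear part of a fiber-type arrangement is again fiber-type.

A group is \emph{poly-free} if it has a finite subnormal series whose quotients are free, possibly of infinite rank. This property passes to subgroups and extensions.

\subsection{Dominant arrangements}
Let $\ca$ be dominant. For $i\in\Z$, write $\ca_i$ for the set of hyperplanes of color $i$ modulo $n$. A hyperplane $H\in\ca_j$ contains the point whose $j$th coordinate is $c_H$ and whose other coordinates vanish. Local finiteness therefore gives:
\begin{equation}\label{eq:finite}
\text{for each $R>0$, only finitely many $H\in\ca$ satisfy $|c_H|\le R$.}
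\end{equation}
The coefficients $a_{H,d}$ are bounded. Hence, on any bounded set, only finitely many of the functions $f_H$ take a value of modulus at most $R$.

\begin{remark}
A fiber-type arrangement with finitely many directions becomes dominant after the substitution $x_j=T^jx_j'$ with $T$ large. It is then cyclic. It is also factored, because the smallest color in $\{1,\dots,n\}$ occurring at a point occurs there only once. So Theorem~\ref{thm:main} extends the asphericity theorem for fiber-type arrangements.
\end{remark}

\subsection{An obstruction}
The complement of a finite arrangement in $\C^n$ is a smooth affine variety, so it has the homotopy type of a complex of dimension at most $n$. If it is aspherical, its fundamental group cannot contain $\Z^{n+1}$. This test goes back to Falk and Randell. Its transfer from the linear part to the arrangement, used below, is due to M\"ucksch \cite[Theorem 4.1]{Mu}.

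\begin{lem}\label{lem:obstruction}
Let $n\ge3$. For each $j$, let $\Lambda_j\subset[0,1)$ be a finite set containing $0$ and at least one positive number. Let $\cc$ consist of the hyperplanes $x_j=\lambda x_{j-1}$ with $\lambda\in\Lambda_j$ and $1\le j\le n$. Then no finite arrangement with linear part $\cc$ is $K(\pi,1)$. In particular, $\cc$ is not $K(\pi,1)$.
\end{lem}

\begin{proof}
Put $\lambda_j=\max\Lambda_j$ and $y_j=x_j-\lambda_jx_{j-1}$. Substituting once around the circle gives
$$(1-\lambda_1\cdots\lambda_n)\,x_j=y_j+\lambda_jy_{j-1}+\lambda_j\lambda_{j-1}y_{j-2}+\cdots,$$
where the right side has $n$ terms. Thus the $y_j$ are coordinates, and each $x_j$ is a combination of $y_1,\dots,y_n$ with all coefficients positive. The same holds for each of the remaining defining forms
$$x_j-\lambda x_{j-1}=y_j+(\lambda_j-\lambda)x_{j-1},\qquad \lambda<\lambda_j.$$

Let $Y=\{|w|=\varepsilon\}\cup[\varepsilon,1]\subset\C$, and let $Q$ be the set of $y\in Y^n$ having at least one coordinate equal to $1$. For small $\varepsilon>0$, each of the remaining forms has positive real part on $Q$. Hence $Q\subset M(\cc)$. The space $Q$ is homotopy equivalent to the $(n-1)$-skeleton of the $n$-torus, so $\pi_1Q=\Z^n$.

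Consider the map $Q\times S^1\to M(\cc)$ given by $(y,\zeta)\mapsto\zeta y$. Record the winding numbers of the defining forms $y_1,\dots,y_n,x_1$ along loops. The standard generators of $\pi_1Q$ give the first $n$ standard basis vectors of $\Z^{n+1}$, and $S^1$ gives $(1,\dots,1)$. So these winding numbers are injective on $\pi_1(Q\times S^1)=\Z^{n+1}$.

Now let $\mathcal B$ be a finite arrangement with linear part $\cc$. Multiply the above map by a large positive constant. On its image, the linear term of each defining function of $\mathcal B$ is larger in modulus than the constant term. So the image lies in $M(\mathcal B)$, and the winding numbers are unchanged. Thus $\Z^{n+1}$ embeds in $\pi_1M(\mathcal B)$.
\end{proof}

\section{The unrolled arrangement}\label{sec:unroll}

In this section $\ca$ is a dominant cyclic arrangement in $\C^n$.

\subsection{Unrolling the coordinates}
We introduce variables $z_i$ indexed by $i\in\Z$, with no identification between $z_i$ and $z_{i+n}$. For $H\in\ca_i$, put
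$$F_{H,i}(z)=c_H+\sum_{d=1}^{n-1}a_{H,d}\,z_{i-d}.$$
The \emph{reach} $\rho(H)$ is the largest $d$ with $a_{H,d}\ne0$, or $0$ if $f_H$ is constant. For integers $p\le q$, let $M[p,q]$ be the set of $(z_p,\dots,z_q)$ such that
$$z_i\ne F_{H,i}(z)\quad\text{for all $p\le i\le q$ and all $H\in\ca_i$ with $\rho(H)\le i-p$.}$$
By \eqref{eq:finite}, this is the complement of an arrangement. We let $M[p,p-1]$ be a point. Shifting indices identifies $M[p,q]$ with $M[p+n,q+n]$. If $[p',q']\subset[p,q]$, then forgetting coordinates maps $M[p,q]$ to $M[p',q']$.

\begin{lem}\label{lem:distinct}
Let $H,H'\in\ca_q$ be distinct and of reach at most $q-p$. Then either $F_{H,q}-F_{H',q}$ is a non-zero constant, or its zero set is one of the hyperplanes removed in $M[p,q-1]$. In particular, the arrangement with complement $M[p,q]$ is fiber-type.
\end{lem}

\begin{proof}
The first alternative holds if $H$ and $H'$ are parallel. Otherwise let $d$ be the least index for which $\kappa=a_{H,d}-a_{H',d}$ is non-zero. Then
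$$f_H-f_{H'}=\kappa\,(x_{q-d}-g),$$
where $g$ is an affine function of those $x_{q-e}$ with $d<e\le\max\{\rho(H),\rho(H')\}$. Since $\ca$ is cyclic, $H''=\{x_{q-d}=g\}$ belongs to $\ca_{q-d}$. A hyperplane has only one equation solved for $x_{q-d}$, so $g=f_{H''}$. It follows that $d+\rho(H'')\le q-p$ and
$$F_{H,q}-F_{H',q}=\kappa\,(z_{q-d}-F_{H'',q-d}).\qedhere$$
\end{proof}

\subsection{Lifting paths}
Fix $p\le q$, and let $\mathcal H$ be the set of $H\in\ca_q$ of reach at most $q-p$. If $\mathcal H\ne\emptyset$, define functions on $M[p,q]$ by
$$\delta_H=|z_q-F_{H,q}(z)|,\qquad \delta=\min_{H\in\mathcal H}\delta_H,\qquad w_H=\frac{\max\{0,2\delta-\delta_H\}}{\sum_{H'\in\mathcal H}\max\{0,2\delta-\delta_{H'}\}}.$$
By \eqref{eq:finite}, the minimum is attained and is positive, and the sum is locally finite. The $w_H$ form a locally Lipschitz partition of unity. We have $w_H=1$ wherever $\delta_{H'}\ge2\delta_H$ for all $H'\ne H$.

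We lift paths by letting $z_q$ move with an average of the velocities of the nearest punctures:
\begin{equation}\label{eq:ode}
\dot z_q=\sum_{H\in\mathcal H}w_H(z)\,\frac{d}{d\tau}F_{H,q}(z(\tau)).
\end{equation}
If $\mathcal H=\emptyset$, the equation is $\dot z_q=0$.

A \emph{family of paths} parametrized by a metric space $K$ is a continuous map defined on $K\times[0,1]$ whose derivative in the time variable $\tau$ exists and is continuous on $K\times[0,1]$.

\begin{lem}\label{lem:lift}
Let $(z_p,\dots,z_{q-1})$ be a family of paths in $M[p,q-1]$. Suppose that continuous initial values $z_q(u,0)$ are given, with $(z_p,\dots,z_q)(u,0)\in M[p,q]$ for all $u\in K$. Then \eqref{eq:ode} has a unique solution on $[0,1]$, and $(z_p,\dots,z_q)$ is a family of paths in $M[p,q]$. Moreover:
\begin{enumerate}
\item $|\dot z_q|\le\theta\max\{|\dot z_i| : \max(p,q-n+1)\le i<q\}$, where an empty maximum is $0$;
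\item if $\delta_{H'}\ge2\delta_H$ for all $H'\ne H$ throughout a time interval, then $z_q-F_{H,q}(z)$ is constant on that interval.
\end{enumerate}
\end{lem}

\begin{proof}
The right side of \eqref{eq:ode} is continuous, and locally Lipschitz in $z_q$. So solutions exist locally and are unique. Dominance gives (1), and the identity $w_H=1$ gives (2).

Suppose a maximal solution is defined only on $[0,\tau_0)$, with $\tau_0\le1$. By (1), $z_q$ has a limit as $\tau\to\tau_0$. The limit point cannot lie in $M[p,q]$, so $\delta_H\to0$ for some $H\in\mathcal H$. By Lemma~\ref{lem:distinct} and \eqref{eq:finite}, the functions $\delta_{H'}$ with $H'\ne H$ have a common positive lower bound near $\tau_0$. By (2), $\delta_H$ is then a positive constant near $\tau_0$, which is a contradiction.

Continuity of $z_q$ in $(u,\tau)$ is the usual continuous dependence of solutions on parameters. Continuity of $\dot z_q$ then follows from \eqref{eq:ode}.
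\end{proof}

\begin{cor}\label{cor:tower}
Each $M[p,q]$ is aspherical and has poly-free fundamental group.
\end{cor}

\begin{proof}
Let $U\subset M[p,q-1]$ be a ball. Lifting the radii of $U$ gives a map from the product of $U$ and the fiber over its center to the preimage of $U$ in $M[p,q]$. Lifting the reversed radii gives a continuous inverse. So $M[p,q]\to M[p,q-1]$ is a fiber bundle. Its fiber is the complement of a closed discrete subset of $\C$. Now induct on $q-p$.
\end{proof}

\subsection{The complement as an equalizer}
Set
$$B=M[2-n,0],\qquad E=M[2-n,n].$$
These spaces have complex dimensions $n-1$ and $2n-1$. Define $s,t\colon E\to B$ by
$$s(z)=(z_{2-n},\dots,z_0),\qquad t(z)=(z_2,\dots,z_n),$$
where $M[2,n]$ is identified with $B$ by the shift.

For $1\le i\le n$, every $H\in\ca_i$ satisfies $\rho(H)\le n-1\le i-(2-n)$. So every hyperplane of $\ca$ occurs in the definition of $E$. It follows that
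$$\iota\colon M(\ca)\to E,\qquad \iota(x)=(x_i)_{2-n\le i\le n},$$
with subscripts of $x$ read modulo $n$, is a homeomorphism onto $\{z\in E: s(z)=t(z)\}$.

The next proposition will be proved in Section~\ref{sec:shadow}.

\begin{prop}\label{prop:key}
Suppose that $\ca$ is also factored. Let $K$ be a compact metric space, let $e\colon K\to E$ be continuous, and let $\gamma\colon K\times[0,1]\to B$ be a homotopy from $s\circ e$ to $t\circ e$. Let $K_0$ be the set of $u\in K$ for which the path $\gamma(u,\cdot)$ is constant. Then there is a continuous map $r\colon K\to M(\ca)$ such that $\iota\circ r$ agrees with $e$ on $K_0$ and is homotopic to $e$ relative to $K_0$.
\end{prop}

\begin{thm}\label{thm:full}
Let $\ca$ be dominant, cyclic and factored. Then $M(\ca)$ is aspherical, and $\iota$ induces an isomorphism
$$\pi_1M(\ca)\cong\{g\in\pi_1E: s_*(g)=t_*(g)\}.$$
\end{thm}

\begin{proof}
Let $k\ge1$ and $g\colon S^k\to M(\ca)$. Suppose that $\iota\circ g$ extends to a map $e\colon D^{k+1}\to E$. The maps $s\circ e$ and $t\circ e$ agree on $S^k$, and $\pi_{k+1}B=0$ by Corollary~\ref{cor:tower}. So they are homotopic relative to $S^k$. Proposition~\ref{prop:key} now gives a map $r\colon D^{k+1}\to M(\ca)$ extending $g$.

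If $k\ge2$, the extension $e$ always exists, since $E$ is aspherical. Hence $\pi_kM(\ca)=0$. The case $k=1$ shows that $\iota_*$ is injective on $\pi_1$.

The image of $\iota_*$ lies in the stated subgroup because $s\circ\iota=t\circ\iota$. Conversely, let $e\colon[0,1]\to E$ be a loop based in $\iota(M(\ca))$ such that $s\circ e$ and $t\circ e$ are homotopic relative to the endpoints. By Proposition~\ref{prop:key}, $e$ is homotopic relative to the endpoints to a loop in $\iota(M(\ca))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:full}, $\iota$ lifts to a homotopy equivalence from $M(\ca)$ to the cover of $E$ corresponding to the image of $\iota_*$. The remaining assertions follow from Lemma~\ref{lem:distinct} and Corollary~\ref{cor:tower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
We first record a consequence of the cyclic condition. If two hyperplanes of color $j$ pass through a point $b$, then they are not parallel, and so $\{x_{j-1}=b_{j-1}\}$ belongs to $\ca$.

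Lemma~\ref{lem:local} gives (1)$\Rightarrow$(2). If $b$ lies on two hyperplanes of every color, then by the above observation $\ca_b$ is a translate of an arrangement $\cc$ as in Lemma~\ref{lem:obstruction}. This gives (2)$\Rightarrow$(3).

Suppose $b$ lies on a hyperplane of $\ca$ and no color occurs exactly once at $b$. If the color $j$ occurs at $b$, then it occurs at least twice, so the color $j-1$ also occurs. Hence every color occurs at least twice. This gives (3)$\Rightarrow$(4). Finally, (4)$\Rightarrow$(1) is Theorem~\ref{thm:main}.
\end{proof}

\section{Some examples of cyclic arrangements}\label{sec:examples}

Let $n\ge3$. We give two families of periodic arrangements, each containing $\cw_n$. The first has arbitrarily many directions. The second has braid arrangements among its local arrangements.

\begin{definition}
Let $S=(S_1,\dots,S_n)$ be a tuple of finite non-empty sets of odd integers $\ge3$. Let $N$ be a positive even integer which is divisible by the difference of any two distinct elements of the same $S_j$. Let $\cw_{S,N}$ be given by $x_j\in\Z$ for all $j$, together with
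$$mx_j-x_{j-1}\in N\Z\ \ (2\le j\le n,\ m\in S_j),\qquad mx_1-x_n\in N\Z+1\ \ (m\in S_1).$$

Let $\Gamma$ be a graph on $\{1,\dots,n\}$ in which the smaller neighbors of each vertex are pairwise adjacent. Every chordal graph has such a labeling. Let $\cv_\Gamma$ be given by $x_j\in\Z$ for all $j$, together with
$$3^{j-i}x_j-x_i\in2\Z\ \ (i<j\text{ adjacent in }\Gamma),\qquad 3x_1-x_n\in2\Z+1.$$
\end{definition}

We recover $\cw_n$ by taking $N=2$ and all $S_j=\{3\}$, or by taking $\Gamma$ to be the path $1,2,\dots,n$. If $\Gamma$ is complete, then the local arrangement of $\cv_\Gamma$ at the origin is a linear image of the reflection arrangement of type $A_n$.

\begin{prop}\label{prop:examples}
The arrangements $\cw_{S,N}$ and $\cv_\Gamma$ are dominant, cyclic and factored.
\end{prop}

\begin{proof}
Both are dominant with $\theta=1/3$.

\smallskip
\noindent\underline{The family $\cw_{S,N}$.}
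Let $H,H'$ be non-parallel of color $j$. On $H\cap H'$ the coordinate $x_j$ is an integer: either one of the two hyperplanes has the form $x_j=a$ with $a\in\Z$, or $(m-m')x_j\in N\Z$ for distinct $m,m'\in S_j$. It follows that $x_{j-1}$ is an integer there too. So $\{f_H=f_{H'}\}$ has the form $x_{j-1}=a'$ with $a'\in\Z$, and the arrangement is cyclic.

Suppose a point $b$ lies on two hyperplanes of every color. Then all $b_j$ are integers, and $b$ lies on a non-coordinate hyperplane of each color. Reducing modulo $2$ gives
$$b_1\equiv b_2\equiv\dots\equiv b_n\equiv b_1+1,$$
which is impossible. By Theorem~\ref{thm:iff}, the arrangement is factored.

\smallskip
\noindent\underline{The family $\cv_\Gamma$.}
There are three kinds of non-parallel pairs of the same color.
\begin{itemize}
\item For $x_j=a$ and $3^{j-i}x_j-x_i=2k$, the hyperplane $\{f_H=f_{H'}\}$ is $x_i=3^{j-i}a-2k$.
\item For $x_1=a$ and $3x_1-x_n=2k+1$, it is $x_n=3a-2k-1$.
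\item For $3^{j-i}x_j-x_i=2k$ and $3^{j-i'}x_j-x_{i'}=2k'$ with $i<i'<j$, it is
$$3^{i'-i}x_{i'}-x_i=2k-2\cdot3^{i'-i}k'.$$
Here $i$ and $i'$ are adjacent, since both are smaller neighbors of $j$.
\end{itemize}
In each case the hyperplane belongs to $\cv_\Gamma$ and has the required color. So $\cv_\Gamma$ is cyclic.

Suppose $b$ lies on a hyperplane and no color occurs exactly once at $b$. By the list above, if a color $j\in\{2,\dots,n\}$ occurs at $b$, then so does a color in $\{1,\dots,j-1\}$. Hence the color $1$ occurs, and it occurs twice. Thus $b_1$ and $b_n$ are integers of opposite parity.

Let $j$ be the least index for which $b_j$ is an integer whose parity differs from that of $b_1$. Then $j\ge2$. The hyperplane $x_j=b_j$ is not the only one of color $j$ through $b$, so $3^{j-i}b_j-b_i\in2\Z$ for some $i<j$. Then $b_i$ is an integer of the same parity as $b_j$. This contradicts the choice of $j$.
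\end{proof}

\begin{thm}\label{thm:examples}
The arrangements $\cw_{S,N}$ and $\cv_\Gamma$ are $K(\pi,1)$. The linear part of $\cw_{S,N}$ is not $K(\pi,1)$, and neither is any finite subarrangement of $\cw_{S,N}$ with the same linear part. In particular, $\cw_{S,N}$ is not fiber-type.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:examples} and Theorem~\ref{thm:main}. The second is Lemma~\ref{lem:obstruction} with $\Lambda_j=\{0\}\cup\{1/m:m\in S_j\}$. If $\cw_{S,N}$ were fiber-type, its linear part would be a finite fiber-type arrangement, and hence $K(\pi,1)$.
\end{proof}

\begin{remark}\label{rem:metric}
Call a codimension two flat \emph{double} if it lies on exactly two hyperplanes. In an admissible arrangement in the sense of \cite{GH}, the two hyperplanes through a double flat are orthogonal. The same must hold for any inner product that makes the Falk complex CAT(0). Indeed, in the link of a face spanning a double flat, the lifts of one sector form a complete bipartite graph, and an acute sector gives a $4$-cycle of length less than $2\pi$.

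In $\cw_n$, the flats $\{x_1=0,\ x_2=1\}$ and $\{x_1=1,\ 3x_2-x_1=0\}$ are both double. No inner product makes the form $x_1$ orthogonal to both $x_2$ and $3x_2-x_1$.
\end{remark}

\begin{remark}\label{rem:sharp}
The singleton condition cannot be omitted from Theorem~\ref{thm:main}. If $N\Z+1$ is replaced by $N\Z$ in the definition of $\cw_{S,N}$, the arrangement remains dominant and cyclic. However, the origin now lies on two hyperplanes of every color, so by Theorem~\ref{thm:iff} it is not $K(\pi,1)$.

Nor can one allow $\theta=1$. The planes $x_1=x_3+1$, $x_2=x_1$, $x_3=x_2$ have one member of each color, so the other two conditions hold trivially. Their complement is the product of $\C$ and the complement of three generic lines, which is not aspherical \cite{Ha}.
\end{remark}

\section{Shadowing}\label{sec:shadow}

This section proves Proposition~\ref{prop:key}. We keep its notation, and we write the coordinates of $e$ as $e_{2-n},\dots,e_n$.

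We may assume that $\gamma$ is a family of paths in the sense of Section~\ref{sec:unroll}. To arrange this, replace $\gamma(u,\tau)$ by its Bernstein polynomial
$$\sum_{l=0}^m\binom ml\tau^l(1-\tau)^{m-l}\,\gamma(u,l/m).$$
These polynomials converge to $\gamma$ uniformly on $K\times[0,1]$, so for large $m$ they take values in the open set $B$. They have the same endpoints as $\gamma$, and they are constant in $\tau$ for $u\in K_0$.

\subsection{An infinite sequence of lifts}

\begin{lem}\label{lem:sequence}
There are families of paths $z_i\colon K\times[0,1]\to\C$, for $i\ge2-n$, with the following properties.
\begin{enumerate}
\item $(z_{2-n},\dots,z_0)=\gamma$, and $z_i(u,0)=e_i(u)$ for $2-n\le i\le n$.
\item $z_{i+n}(u,0)=z_i(u,1)$ for all $i\ge2-n$.
\item For every $q\ge1$, the family $(z_{2-n},\dots,z_q)$ takes values in $M[2-n,q]$ and solves \eqref{eq:ode} with $p=2-n$.
\item There is a constant $L$ such that $|\dot z_i|\le L\,\theta^{i/(n-1)}$ for all $i\ge2-n$.
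\end{enumerate}
If $u\in K_0$, then all the paths $z_i(u,\cdot)$ are constant.
\end{lem}

\begin{proof}
Define $(z_{2-n},\dots,z_0)=\gamma$. Since $\gamma(u,0)=s(e(u))$, these paths have the initial values required in (1). For $q\ge1$ we define $z_q$ inductively by Lemma~\ref{lem:lift}, with initial value
$$z_q(u,0)=\begin{cases}e_q(u)&\text{if }1\le q\le n,\\ z_{q-n}(u,1)&\text{if }q>n.\end{cases}$$
Since $\gamma(u,1)=t(e(u))$, the identity $z_q(u,0)=z_{q-n}(u,1)$ also holds for $2\le q\le n$. This gives (2).

To apply Lemma~\ref{lem:lift}, we must check that $z_q\ne F_{H,q}(z)$ at time $0$ for every $H\in\ca_q$. For $q\le n$ this holds because $e(u)\in E$. For $q>n$, the indices $q-n+1,\dots,q$ are all at least $2$, so (2) gives
\begin{equation}\label{eq:shift}
\bigl(z_q-F_{H,q}(z)\bigr)(u,0)=\bigl(z_{q-n}-F_{H,q-n}(z)\bigr)(u,1).
\end{equation}
Since $q-n\ge1$, every $H\in\ca_{q-n}=\ca_q$ occurs in the definition of $M[2-n,q-n]$. So the right side of \eqref{eq:shift} is non-zero by the inductive hypothesis. This completes the construction and proves (3).

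Let $L$ bound the speeds of the coordinates of $\gamma$ on the compact set $K\times[0,1]$. Then (4) holds for $i\le0$, because $\theta<1$. For $i\ge1$, Lemma~\ref{lem:lift}(1) and induction give
$$|\dot z_i|\le\theta\cdot L\,\theta^{(i-n+1)/(n-1)}=L\,\theta^{i/(n-1)}.$$
The last assertion also follows from Lemma~\ref{lem:lift}(1) by induction.
\end{proof}

By (2), the paths $z_j,z_{j+n},z_{j+2n},\dots$ can be concatenated. By (4), their lengths decrease geometrically, uniformly in $u$. Hence the limits
$$r_j(u)=\lim_{k\to\infty}z_{j+kn}(u,\tau)$$
exist uniformly in $(u,\tau)$, are independent of $\tau$, and depend only on $j$ modulo $n$. They define a continuous map $r=(r_1,\dots,r_n)\colon K\to\C^n$.

\subsection{The limit avoids the arrangement}
This is the only step that uses the singleton condition.

\begin{lem}\label{lem:avoid}
The map $r$ takes values in $M(\ca)$.
\end{lem}

\begin{proof}
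Fix $u$, omit it from the notation, and put $b=r(u)$. Suppose that $b$ lies on a hyperplane of $\ca$. Since $\ca$ is factored, there is a color $j$ for which exactly one $H\in\ca_j$ contains $b$. By \eqref{eq:finite}, there is $\mu>0$ such that
$$|b_j-f_{H'}(b)|\ge\mu\quad\text{for all }H'\in\ca_j-\{H\}.$$
For $q\ge1$ with $q\equiv j\pmod n$, put
$$D_q(\tau)=z_q(\tau)-F_{H,q}(z(\tau)),\qquad \eta_q=\max_{q-n<i\le q}\ \max_{\tau\in[0,1]}|z_i(\tau)-b_i|.$$
Then $\eta_q\to0$ as $q\to\infty$. By dominance, for all $\tau$ and all $H'\in\ca_j-\{H\}$,
$$|D_q(\tau)|\le2\eta_q,\qquad |z_q(\tau)-F_{H',q}(z(\tau))|\ge\mu-2\eta_q.$$

Take $q$ so large that $6\eta_q\le\mu$. Then $\delta_{H'}\ge2\delta_H$ along the entire path, so $D_q$ is constant by Lemma~\ref{lem:lift}(2). By \eqref{eq:shift}, $D_{q+n}(0)=D_q(1)$. Hence, for all large $q\equiv j$, the functions $D_q$ are equal to one and the same constant. This constant is non-zero by Lemma~\ref{lem:sequence}(3), which contradicts $|D_q|\le2\eta_q\to0$.
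\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $k\ge0$, define
$$h_k(u,\tau)=\bigl(z_{i+kn}(u,\tau)\bigr)_{2-n\le i\le n}.$$
By Lemma~\ref{lem:sequence}, $h_k$ takes values in $E$, and
$$h_0(u,0)=e(u),\qquad h_k(u,1)=h_{k+1}(u,0).$$
As $k\to\infty$, the maps $h_k$ converge uniformly to $\iota\circ r$, which takes values in $E$ by Lemma~\ref{lem:avoid}. Run $h_k$ during the time interval $[1-2^{-k},1-2^{-k-1}]$, and use $\iota\circ r$ at time $1$. This gives a homotopy in $E$ from $e$ to $\iota\circ r$. It is stationary on $K_0$, by the last assertion of Lemma~\ref{lem:sequence}.
\end{proof}

\begin{thebibliography}{FR00}

\bibitem[Be15]{Be} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. \textbf{181} (2015), 809--904.

\bibitem[BD24]{BD} C.~Bibby and E.~Delucchi, \emph{Supersolvable posets and fiber-type abelian arrangements}, Selecta Math. \textbf{30} (2024).

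\bibitem[De72]{De} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[Fa95]{Fa} M.~Falk, \emph{$K(\pi,1)$ arrangements}, Topology \textbf{34} (1995), 141--154.

\bibitem[FR85]{FR85} M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem[FR00]{FR00} M.~Falk and R.~Randell, \emph{On the homotopy theory of arrangements, II}, in Arrangements---Tokyo 1998, Adv. Stud. Pure Math. \textbf{27} (2000); arXiv:math/0002107.

\bibitem[GH25]{GH} K.~Goldman and J.~Huang, \emph{A new class of affine $K(\pi,1)$ arrangements}, arXiv:2512.00318.

\bibitem[Ha75]{Ha} A.~Hattori, \emph{Topology of $\mathbf C^n$ minus a finite number of affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo \textbf{22} (1975), 205--219.

\bibitem[IS10]{IS} Y.~Ishii and J.~Smillie, \emph{Homotopy shadowing}, Amer. J. Math. \textbf{132} (2010), 987--1029.

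\bibitem[M\"u26]{Mu} P.~M\"ucksch, \emph{On restrictions of $K(\pi,1)$-arrangements}, arXiv:2612.15027.

\bibitem[OA26]{OA} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[PS21]{PS} G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021), 487--572.

\bibitem[Pa95]{Pa} L.~Paris, \emph{Topology of factored arrangements of lines}, Proc. Amer. Math. Soc. \textbf{123} (1995), 257--261.

\bibitem[Sa87]{Sa} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem[Te86]{Te86} H.~Terao, \emph{Modular elements of lattices and topological fibration}, Adv. Math. \textbf{62} (1986), 135--154.

\bibitem[Te92]{Te92} H.~Terao, \emph{Factorizations of the Orlik--Solomon algebras}, Adv. Math. \textbf{91} (1992), 45--53.

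\end{thebibliography}

\end{document}
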